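\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs,algorithm,mathpazo}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\poly}{poly}
\newcommand{\pac}{\textsc{Peel-and-Cut}}
\newcommand{\cover}{\textsc{Cover}}
\newcommand{\peel}{\textsc{Peel}}
\newcommand{\cut}{\textsc{Cut}}
\newcommand{\keep}{\textsc{Keep}}
\newcommand{\halt}{\textsc{Stop}}

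\begin{document}

\title{Peel-and-Cut: Learning functions of halfspaces in subexponential time\\
from nearly linearly many examples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every Boolean function of a fixed number $k$ of halfspaces in $\R^d$ can be learned in time $2^{o(d)}$ from $d(\log d)^{O(k)}$ examples, under any distribution and with no assumption on margins or weights. This sample size is optimal up to the logarithmic factor. The previous subexponential algorithm for this class uses $2^{\widetilde O(\sqrt d)}$ examples, and polynomially many were known to suffice for the intersection of two halfspaces. Our result is one end of a tradeoff: for $\log\log d\le B\le\sqrt d$, we learn from $d\,e^{O(B)}$ examples in time $\exp\{O(d(\log B)^{2k+2}/B)\}$. The same bounds give error $\eta+o(1)$ under Massart noise of level $\eta$. The main tool is a sampler that never reads the labels and, with probability $2^{-o(d)}$, isolates an inverse polylogarithmic fraction of any point set on which all $k$ halfspaces are nearly constant.
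\end{abstract}

\section{Introduction}\label{sec:intro}

Boolean functions of a few halfspaces are among the simplest nonlinear classifiers. They include polyhedra with few facets and threshold networks with few units in the first layer. Statistically they are easy: for a fixed number of halfspaces in $\R^d$, constant error is attainable from $\Theta(d)$ examples \citep{blumer1989}. Computationally they are much harder. Exhaustive search takes time exponential in $d$, and for more than thirty years nothing faster was known under arbitrary distributions, even for two halfspaces.

\citet{alman2026} broke this barrier with an algorithm running in time $2^{\widetilde O(\sqrt d)}$. Their algorithm also draws $2^{\widetilde O(\sqrt d)}$ examples. So the faster method needs far more data than the slower one, and it is natural to ask whether this is necessary:
\begin{quote}
\emph{Can functions of halfspaces be learned in subexponential time at the sample size that the statistical problem requires?}
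\end{quote}
\citet{lu2026} showed that polynomially many examples suffice for the intersection of two halfspaces. \citet[Open problem~1]{esfandiari2026} ask for subexponential learning at the statistical scale for general compositions of halfspaces, in the agnostic model.

In this paper we answer the question affirmatively, up to a polylogarithmic factor, for every Boolean function of any fixed number of halfspaces. The labels may be noiseless or corrupted by Massart noise. Our argument does not extend to arbitrary labels, so the agnostic form of the question remains open.

\subsection{Overview}\label{sec:intro:overview}

Like \citet{alman2026}, we look for a \emph{region}: a subset of the sample on which every unknown halfspace is nearly constant. We label the region, remove it and repeat. Two numbers govern this scheme. The probability $e^{-K}$ that a random attempt finds a region determines the running time. The fraction $\gamma$ of the sample in the region determines the sample size, which we will bound by roughly $K/\gamma^2$. We therefore need $K=o(d)$ together with $1/\gamma\le(\log d)^{O(1)}$.

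Regions come from margins. After a suitable linear change of variables, the margins $a(x)$ of a halfspace can be scaled so that $\E a^2\ge1/2$ and $|a|\le\sqrt d$. A Gaussian vector that happens to correlate with the normal of the halfspace then favours the points of large margin on one side. The difficulty is that very few points may have such a margin.

\begin{example}\label{ex:intro}
Let the sample be uniform on the coordinate vectors $e_1,\ldots,e_d$, which is already an isotropic position. For a unit normal $w$, the margins are $a(e_i)=\sqrt d\,w_i$. If $|w_i|=d^{-1/2}$ for all $i$, then every point has margin one. If instead $|w_i|\propto2^{-i}$, then only $O(\log d)$ points have margin at least one, and selecting them loses a factor of nearly $d$ in $\gamma$. On the other hand, $e_1$ now has margin of order $\sqrt d$. A random direction singles it out with probability $1/\poly(d)$, which adds only $O(\log d)$ to $K$. We can afford to set $e_1$ aside, normalize again, and do the same $d/(\log d)^{3}$ times.
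\end{example}

This is a general phenomenon. When the second moment comes from a small set of points, the cost of finding them is proportional to their mass, up to logarithmic factors. We \emph{peel} off such sets and pool them until the pool is large. When the second moment comes from moderate margins, a few random \emph{cuts} through the origin already make the halfspace nearly constant. Cuts made for one halfspace can undo the work done for another, and we control this by ranking the halfspaces and giving each rank its own number of cuts.

\subsection{Contributions}\label{sec:intro:contribution}

Our results hold for every fixed $k$ and every budget $B$ between $\log\log d$ and $\sqrt d$.
\begin{enumerate}
\item We give a polynomial-time sampler that finds a region with $\gamma=e^{-4kB}$ and $K=O(d(\log B)^{2k+2}/B)$, without reading any label (Theorem~\ref{thm:region}).
\item We deduce that $\lceil d\,e^{9kB}\rceil$ examples and time $e^{O(K)}$ suffice to reach error $\eta+14/B$ under Massart noise of level $\eta$ (Theorem~\ref{thm:learn}). In particular, $\lceil d(\log d)^{9k}\rceil$ examples suffice for time $2^{o(d)}$.
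\item With $d^3e^{O(B)}$ examples, we obtain the same guarantee from an explicit decision list. For $B=O(\log d)$ it has polynomial size and is evaluated in polynomial time (Theorem~\ref{thm:explicit}).
\end{enumerate}

\subsection{Related work}\label{sec:intro:related}

We restrict attention to arbitrary distributions without margin assumptions. One halfspace is learnable by linear programming \citep{blumer1989}. The usual extension through low-degree polynomials fails for the intersection of two halfspaces, whose threshold degree can be linear in $d$ \citep{sherstov2013}. When the number of halfspaces grows with $d$, conditional lower bounds rule out polynomial time \citep{klivans2009,tiegel2024}.

The closest work is \citet{alman2026}, and we take three ideas from it. These are the search for a region that fixes all halfspaces, the combination of a Forster transform with a lucky Gaussian vector, and restarting at a higher strength when one halfspace disturbs another. The ranks in Appendix~\ref{app:region} are a variant of their restarts. Their analysis starts from a $1/(4d)$ fraction of points with a usable margin, and their regions have mass $2^{-\widetilde O(\sqrt d)}$. The pooling step, which removes every polynomial loss in the mass, is the main new ingredient here.

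\citet{lu2026} proved a tradeoff between time and sample size for the intersection of two halfspaces with noiseless labels, also using successive cuts. It includes time $2^{O(\sqrt d)}$, and time $2^{O(d/\log d)}$ with polynomially many examples. \citet{esfandiari2026} learn much larger compositions of halfspaces agnostically on the Boolean cube, in time $2^{O(d/\log\log d)}$ from $2^{d^{1-o(1)}}$ examples.

The normalization we use is due to \citet{forster2002}, and we compute it with the algorithm of \citet{diakonikolas2023}. Repeatedly normalizing and removing points of large margin is a known technique for a single halfspace \citep{hopkins2020,diakonikolas2023}. Labelling one region at a time to reach error $\eta+\varepsilon$ under Massart noise goes back to \citet{diakonikolas2019}. Our generalization argument counts choices on a partly labelled sample, as in \citet{blum2003}, and then applies the symmetry argument of \citet{haussler1994}.

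\subsection{Outline of the paper}\label{sec:intro:outline}

Section~\ref{sec:pre} sets up the problem and Section~\ref{sec:main} describes the algorithms. The guarantees are stated in Section~\ref{sec:analysis} and extended in Section~\ref{sec:prac}. Appendix~\ref{app:steps} analyses single steps of the sampler, Appendix~\ref{app:region} combines them, and Appendix~\ref{app:learn} proves the learning results.

\subsection{Notation}\label{sec:intro:notation}

We write $[n]=\{1,\ldots,n\}$, $\|\cdot\|$ for the Euclidean norm, $\Pi_V$ for the orthogonal projection onto a subspace $V$, and $\Phi$ for the standard normal distribution function. Logarithms are natural unless a base is shown, and $\sgn(0)=1$. The integer $k\ge1$ is fixed, and constants in $O(\cdot)$ depend only on $k$. We always assume that $d$ exceeds a constant depending only on $k$ and that
\begin{align}\label{eq:range}
\log\log d\le B\le\sqrt d\,.
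\end{align}
In particular $B$ is large and $B\le d/B$.

\section{Preliminaries}\label{sec:pre}

\subsection{Problem setup}\label{sec:pre:setup}

Inputs are vectors $x\in\R^d$ whose last coordinate equals one, so that affine halfspaces take the form $h_j(x)=\sgn\ip{w_j}{x}$. The target is
\begin{align*}
f(x)=F\big(h_1(x),\ldots,h_k(x)\big)\,,
\end{align*}
where $w_1,\ldots,w_k\in\R^d$ and $F:\{\pm1\}^k\to\{\pm1\}$ are arbitrary and unknown. We observe independent copies of $(X,Y)$, where $X$ has an arbitrary distribution and
\begin{align}\label{eq:massart}
\prob\big(Y\ne f(X)\mid X\big)\le\eta
\end{align}
for a known $\eta\in[0,1/2)$. This is the Massart noise model, and $\eta=0$ is the usual PAC model. The error of a classifier $\widehat f$ is $\operatorname{err}(\widehat f)=\prob(\widehat f(X)\ne Y)$. The classifier need not be a function of $k$ halfspaces. Running time counts real arithmetic operations, comparisons and random draws, including Gaussian ones.

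On any finite list of inputs we may assume that $\ip{w_j}{x_i}\ne0$ for all $i,j$, since a small increase in the last coordinate of $w_j$ changes no label on the list.

\subsection{Radial isotropy}\label{sec:pre:forster}

We use the following result in the form recorded by \citet{alman2026}.

\begin{theorem}[\citealp{diakonikolas2023}]\label{thm:forster}
Given a nonempty finite list $(x_i)_{i\in S}$ of nonzero vectors in $\R^d$, a randomized algorithm running in time $\poly(|S|,d)$ returns a subspace $V\ne\{0\}$ and an invertible linear map $A:V\to V$ with the following property. Put $S_V=\{i\in S:x_i\in V\}$ and $u_i=Ax_i/\|Ax_i\|$ for $i\in S_V$. With probability at least $1/2$,
\begin{align}\label{eq:forster}
\frac{|S_V|}{|S|}\ge\frac{\dim V}{d}
\qquad\text{and}\qquad
\frac1{|S_V|}\sum_{i\in S_V}\ip{v}{u_i}^2\ge\frac{\|v\|^2}{2\dim V}\quad\text{for all }v\in V.
\end{align}
\end{theorem}

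We call this \emph{normalizing} $S$, and we say that it succeeds if \eqref{eq:forster} holds.

\section{\pac{}: Learning by regions}\label{sec:main}

We first describe the sampler that proposes one region, and then the learner that calls it.

\subsection{Proposing one region}\label{sec:main:region}

The cuts use the parameters
\begin{align}\label{eq:param:cut}
M=\lceil\log_2B\rceil+1,\qquad \Gamma=13M,\qquad N=k\Gamma^k,\qquad T=\lfloor B/N\rfloor,\qquad s_r=\Gamma^{k-r}\quad(r\in[k]).
\end{align}
Since $N=O((\log B)^k)$, we have $T\ge B/(2N)$. The peeling steps use the scales $\mathcal T=\{2^tB:t=0,1,\ldots\}\cap[B,\sqrt d]$, of which there are at most $\log d$. For $\tau\in\mathcal T$, put
\begin{align}\label{eq:param:peel}
\beta_\tau=\frac1{32\tau^2\log d}\,,\qquad \theta_\tau=\sqrt{2\log\big(8k\,e^{5kB}/\beta_\tau\big)}\,.
\end{align}
By \eqref{eq:range}, $\theta_\tau^2=O(B+\log\tau)$.

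\begin{algorithm}[t]
\caption{\pac{}}\label{alg:region}
\textbf{Input:} Points $x_1,\ldots,x_n$; a nonempty set $U\subseteq[n]$; $k$ and $B$.\\
\textbf{Output:} A subset of $U$.
\begin{enumerate}
\item Set $S=U$ and create two empty bins $P_{+1},P_{-1}$.
\item Repeat at most $Nd+1$ times:
\begin{enumerate}
\item Normalize $S$ to obtain $S_V$ and $(u_i)_{i\in S_V}$. If $S=\emptyset$, set $S_V=\emptyset$.
\item Execute an instruction chosen uniformly from the list below, where $\tau\in\mathcal T$, $\sigma\in\{\pm1\}$ and $r\in[k]$. All vectors $g,g_l$ are fresh draws from $\mathcal N(0,I_d)$.
\begin{itemize}
\item $\peel(\tau,\sigma)$: move $\{i\in S_V:\ip{g}{u_i}\ge\theta_\tau\}$ from $S$ to $P_\sigma$.
\item $\keep(\sigma)$: replace $S$ by $P_\sigma$ and empty both bins.
\item $\cut(r)$: replace $S$ by $\{i\in S_V:\ip{g_l}{u_i}\ge0\text{ for all }l\in[s_rT]\}$ and empty both bins.
\item \halt{}: leave the loop.
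\end{itemize}
\end{enumerate}
\item Output $S$.
\end{enumerate}
\end{algorithm}

Algorithm~\ref{alg:region} runs in time $\poly(n,d)$. It does not know which instruction is appropriate, so it guesses. The analysis exhibits a good way to choose the instructions and bounds from below the probability of following it.

\subsection{The proposed learner}\label{sec:main:learner}

Let $C_k$ be the constant in Theorem~\ref{thm:region} below, and put
\begin{align}\label{eq:param:cover}
\gamma=e^{-4kB},\qquad K=\frac{C_k\,d(\log B)^{2k+2}}{B},\qquad D=\Big\lceil\frac{\log B}{\gamma}\Big\rceil,\qquad H=\big\lceil e^K\log(BD)\big\rceil.
\end{align}
Algorithm~\ref{alg:cover} receives a list of points, some of them labelled, and predicts a label for every point. It performs at most $D$ iterations, because $(1-\gamma)^D\le1/B$.

\begin{algorithm}[t]
\caption{\cover{}}\label{alg:cover}
\textbf{Input:} Points $x_1,\ldots,x_n$; a set $I\subseteq[n]$; labels $(y_i)_{i\in I}$; $k$, $B$ and $\eta$.\\
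\textbf{Output:} Predictions $\widehat y_1,\ldots,\widehat y_n$.
\begin{enumerate}
\item Set $U=[n]$.
\item While $|U|>n/B$:
\begin{enumerate}
\item Run \pac{} on $U$ independently $H$ times.
\item Accept the first output $R$ and sign $b$ such that
\[|R|\ge\gamma|U|\qquad\text{and}\qquad|\{i\in R\cap I:y_i\ne b\}|\le(\eta/2+2/B)|R|.\]
If there is no such pair, leave the loop.
\item Set $\widehat y_i=b$ for $i\in R$, and remove $R$ from $U$.
\end{enumerate}
\item Set $\widehat y_i=1$ for $i\in U$.
\end{enumerate}
\end{algorithm}

\begin{definition}\label{defn:classifier}
Given examples $(x_i,y_i)_{i\in[n]}$, independently draw a uniform subset $I\subseteq[n]$, a uniform index $J\in[n]$, and the random seeds of \cover{}. The classifier $\widehat f$ is defined as follows. On input $x$, replace $x_J$ by $x$, run \cover{} with the labels in $I\setminus\{J\}$, and return $\widehat y_J$.
\end{definition}

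\begin{remark}\label{rem:labels}
Writing down a single normalization takes $d^2$ numbers, which is more than our sample size. This causes no overfitting, because the normalizations do not read the labels. The labels only select one of $H$ proposals in each iteration.
\end{remark}

\section{Analysis of \pac{}}\label{sec:analysis}

\subsection{Large regions}\label{sec:analysis:region}

Our main technical result concerns an arbitrary finite list of points.

\begin{theorem}\label{thm:region}
There is a constant $C_k$ such that the following holds, with $\gamma$ and $K$ as in \eqref{eq:param:cover}. Fix points $x_1,\ldots,x_n$, a nonempty set $U\subseteq[n]$ and halfspaces $h_1,\ldots,h_k$. With probability at least $e^{-K}$, the output $R$ of Algorithm~\ref{alg:region} has $|R|\ge\gamma|U|$, and the vector $(h_1(x_i),\ldots,h_k(x_i))$ takes the same value for all but at most $|R|/B$ indices $i\in R$.
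\end{theorem}

\noindent
The proof is in Appendix~\ref{app:region}. At $B=\log\log d$, the region holds a $(\log d)^{-4k}$ fraction of the points while $K=o(d)$.

\subsection{Sample size and running time}\label{sec:analysis:learn}

\begin{theorem}\label{thm:learn}
Under \eqref{eq:massart}, with $n=\lceil d\,e^{9kB}\rceil$ examples, the classifier in Definition~\ref{defn:classifier} satisfies
\begin{align*}
\E\operatorname{err}(\widehat f)\le\eta+\frac{14}{B}\,.
\end{align*}
It can be constructed and evaluated in time $\exp\{O(d(\log B)^{2k+2}/B)\}$.
\end{theorem}

\noindent
See Appendix~\ref{app:learn:main} for the proof. Taking $B=\log\log d$ and $B=c\log d/(9k)$ gives the two cases of most interest.

\begin{corollary}\label{coro:main}
Functions of $k$ halfspaces can be learned to expected error $\eta+o(1)$
\begin{enumerate}
\item from $\lceil d(\log d)^{9k}\rceil$ examples in time $\exp\{d/(\log\log d)^{1-o(1)}\}$;
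\item from $\lceil d^{1+c}\rceil$ examples in time $\exp\{d/(\log d)^{1-o(1)}\}$, for any fixed $c>0$.
\end{enumerate}
\end{corollary}

\noindent
Even one noiseless halfspace requires $\Omega(d)$ examples for small constant error, regardless of running time \citep{blumer1989}. The first sample size is therefore optimal up to the factor $(\log d)^{9k}$.

\subsection{Comparison with existing methods}\label{sec:analysis:compare}

Table~\ref{tab:compare} collects the bounds. At $B=\sqrt d$, Theorem~\ref{thm:learn} recovers the bound of \citet{alman2026} for fixed $k$ and extends it to Massart noise. Two earlier results are stronger than ours in other respects. For the intersection of two noiseless halfspaces, the time exponents of \citet{lu2026} do not have our factor $(\log B)^{2k+2}$. The learner of \citet{esfandiari2026} allows arbitrary labels and many more halfspaces.

\begin{table}[t]
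\centering\small
\caption{Distribution-free learners at fixed accuracy and fixed $k$. The result of Esfandiari and Hajiaghayi is for the Boolean cube.}\label{tab:compare}
\begin{tabular}{@{}lllll@{}}
\toprule
& Target & Labels & Examples & $\log(\text{time})$\\
\midrule
\citet{alman2026} & any function of $k$ & noiseless & $2^{\widetilde O(\sqrt d)}$ & $\widetilde O(\sqrt d)$\\
\citet{lu2026} & intersection of two & noiseless & $\poly(d)$ & $O(d/\log d)$\\
Esfandiari--Hajiaghayi & compositions & arbitrary & $2^{d^{1-o(1)}}$ & $O(d/\log\log d)$\\
Corollary~\ref{coro:main}(2) & any function of $k$ & Massart & $d^{1+c}$ & $d/(\log d)^{1-o(1)}$\\
Corollary~\ref{coro:main}(1) & any function of $k$ & Massart & $d(\log d)^{9k}$ & $d/(\log\log d)^{1-o(1)}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Practical considerations}\label{sec:prac}

\subsection{Fast prediction}\label{sec:prac:explicit}

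The classifier in Definition~\ref{defn:classifier} repeats the search for every query. A larger, still polynomial, sample avoids this. Run \cover{} once with a uniform subset $I$, and store the instructions, normalizations and Gaussian vectors of each accepted run. Replaying them on a new point decides whether that point belongs to the corresponding region. Let $\widetilde f$ return the sign of the first region containing the point, or $1$ if there is none.

\begin{theorem}\label{thm:explicit}
There is a constant $C_k'$ such that, under \eqref{eq:massart} and with $n=\lceil d^3e^{C_k'B}\rceil$ examples, $\E\operatorname{err}(\widetilde f)\le\eta+11/B$. The training time obeys the bound in Theorem~\ref{thm:learn}. The classifier $\widetilde f$ stores $d^3e^{O(B)}$ numbers and is evaluated in time $d^3e^{O(B)}$.
\end{theorem}

\noindent
The proof is in Appendix~\ref{app:learn:explicit}.

\subsection{Arbitrary accuracy and confidence}\label{sec:prac:boost}

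Suppose that $\eta=0$. By Markov's inequality, either learner has error at most $1/4$ with probability at least $3/4$, under every distribution. Boosting by filtering \citep{schapire1990,freund1995} turns any such learner into one with error at most $\varepsilon$ with probability at least $1-\delta$. It multiplies the number of examples by $\poly(1/\varepsilon,\log(1/\delta))$. Its running time is polynomial in this factor and in the training and evaluation times of the original learner. Thus Corollary~\ref{coro:main} and Theorem~\ref{thm:explicit} give PAC learners with the stated dependence on $d$.

\section{Conclusion}\label{sec:conc}

For functions of a fixed number of halfspaces, subexponential running time costs at most a polylogarithmic factor in sample size. The reason is that points of unusually large margin are cheap to find, so they can be pooled before the next halfspace is treated.

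Two questions remain. The first is the agnostic case. Our sampler finds some nearly constant region, but cannot be steered towards the part of the space where arbitrary labels carry their signal. The second is whether polynomially many examples allow time $2^{d^{1-c}}$ for a constant $c>0$.

\begin{thebibliography}{99}

\bibitem[Alman et~al.(2026)]{alman2026}
J.~Alman, S.~Patel, and R.~A. Servedio. Learning functions of halfspaces. arXiv:2603.08700, 2026.

\bibitem[Blum and Langford(2003)]{blum2003}
A.~Blum and J.~Langford. PAC-MDL bounds. In \emph{COLT}, 2003.

\bibitem[Blumer et~al.(1989)]{blumer1989}
A.~Blumer, A.~Ehrenfeucht, D.~Haussler, and M.~K. Warmuth. Learnability and the Vapnik--Chervonenkis dimension. \emph{Journal of the ACM}, 36, 1989.

\bibitem[Diakonikolas et~al.(2019)]{diakonikolas2019}
I.~Diakonikolas, T.~Gouleakis, and C.~Tzamos. Distribution-independent PAC learning of halfspaces with Massart noise. In \emph{NeurIPS}, 2019.

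\bibitem[Diakonikolas et~al.(2023)]{diakonikolas2023}
I.~Diakonikolas, C.~Tzamos, and D.~M. Kane. A strongly polynomial algorithm for approximate Forster transforms and its application to halfspace learning. In \emph{STOC}, 2023. arXiv:2212.03008.

\bibitem[Esfandiari and Hajiaghayi(2026)]{esfandiari2026}
H.~Esfandiari and M.~Hajiaghayi. Subexponential-time agnostic learning of halfspace compositions. arXiv:2612.42369, 2026.

\bibitem[Forster(2002)]{forster2002}
J.~Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{Journal of Computer and System Sciences}, 65, 2002.

\bibitem[Freund(1995)]{freund1995}
Y.~Freund. Boosting a weak learning algorithm by majority. \emph{Information and Computation}, 121, 1995.

\bibitem[Haussler et~al.(1994)]{haussler1994}
D.~Haussler, N.~Littlestone, and M.~K. Warmuth. Predicting $\{0,1\}$-functions on randomly drawn points. \emph{Information and Computation}, 115, 1994.

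\bibitem[Hopkins et~al.(2020)]{hopkins2020}
M.~Hopkins, D.~M. Kane, S.~Lovett, and G.~Mahajan. Point location and active learning: Learning halfspaces almost optimally. In \emph{FOCS}, 2020.

\bibitem[Klivans and Sherstov(2009)]{klivans2009}
A.~R. Klivans and A.~A. Sherstov. Cryptographic hardness for learning intersections of halfspaces. \emph{Journal of Computer and System Sciences}, 75, 2009.

\bibitem[Lu(2026)]{lu2026}
Lu. Learning intersections of two halfspaces. arXiv:2612.19653, 2026.

\bibitem[Schapire(1990)]{schapire1990}
R.~E. Schapire. The strength of weak learnability. \emph{Machine Learning}, 5, 1990.

\bibitem[Sherstov(2013)]{sherstov2013}
A.~A. Sherstov. Optimal bounds for sign-representing the intersection of two halfspaces by polynomials. \emph{Combinatorica}, 33, 2013.

\bibitem[Tiegel(2024)]{tiegel2024}
S.~Tiegel. Improved hardness results for learning intersections of halfspaces. In \emph{COLT}, 2024.

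\bibitem[Vapnik and Chervonenkis(1971)]{vapnik1971}
V.~N. Vapnik and A.~Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory of Probability and Its Applications}, 16, 1971.

\end{thebibliography}

\appendix

\section{Analysis of single steps}\label{app:steps}

In this appendix, $S$ is a nonempty set that has been normalized successfully, and $\mu$ is the uniform probability measure on $S$. For a halfspace $h(x)=\sgn\ip{w}{x}$, let $\widetilde w\in V$ be the unit vector in the direction of $(A^{-1})^\top\Pi_Vw$. It is well defined, because $S_V\ne\emptyset$ and no point lies on the boundary of $h$. Define the \emph{margin}
\begin{align*}
a(i)=\sqrt d\,\ip{\widetilde w}{u_i}\quad(i\in S_V),\qquad a(i)=0\quad(i\in S\setminus S_V).
\end{align*}
Then $a(i)$ has the sign $h(x_i)$ on $S_V$, and $|a|\le\sqrt d$. By \eqref{eq:forster}, $\E_\mu a^2\ge1/2$. We call $h$ \emph{light} if
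\begin{align*}
\E_\mu\big[a^2\ind\{|a|\le B\}\big]\ge1/4\,,
\end{align*}
and \emph{heavy} otherwise. We say that an event has \emph{cost} at most $c$ if its probability is at least $e^{-c}$.

\subsection{A selection lemma}

The first lemma turns expectations under a shifted Gaussian law into an event under the standard one.

\begin{lemma}\label{lem:select}
Let $R\subseteq S$ be a measurable function of a Gaussian vector $g$. Write $\E_v$ for expectation under $g\sim\mathcal N(v,I)$, and suppose that $p=\E_v\mu(R)>0$. Let $W_1,\ldots,W_m\subseteq S$, with $m\le k$, and let $\xi_1,\ldots,\xi_m>0$ satisfy $\E_v\mu(R\cap W_t)\le\xi_tp$. Under $g\sim\mathcal N(0,I)$, the event
\begin{align*}
\mu(R)\ge p/4\qquad\text{and}\qquad\mu(R\cap W_t)\le4k\xi_t\,\mu(R)\quad\text{for all }t\in[m]
\end{align*}
has cost at most $\|v\|^2+2\log(2/p)$.
\end{lemma}

\begin{proof}
Let $Z=\mu(R)-p/4-\sum_t\mu(R\cap W_t)/(4k\xi_t)$. The event holds whenever $Z>0$. Since $Z\le1$ and $\E_vZ\ge p/2$, we have $\prob_v(Z>0)\ge p/2$. By the Cauchy--Schwarz inequality,
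\begin{align*}
\prob_v(Z>0)=\E_0\big[\ind\{Z>0\}\,e^{\ip{v}{g}-\|v\|^2/2}\big]\le\prob_0(Z>0)^{1/2}\,e^{\|v\|^2/2}.
\end{align*}
Hence $\prob_0(Z>0)\ge(p/2)^2e^{-\|v\|^2}$.
\end{proof}

\subsection{Peeling a heavy halfspace}

\begin{lemma}\label{lem:peel}
If $h$ is heavy, there are $\tau\in\mathcal T$ and $\sigma\in\{\pm1\}$ with the following property. The event that the set $P$ moved by $\peel(\tau,\sigma)$ satisfies
\begin{align}\label{eq:peel}
|P|\ge\beta_\tau|S|/8\qquad\text{and}\qquad|\{i\in P:h(x_i)\ne\sigma\}|\le e^{-5kB}|P|
\end{align}
has cost at most $2d\theta_\tau^2/\tau^2$.
\end{lemma}

\begin{proof}
Every value $|a|>B$ lies in $(\tau,2\tau]$ for some $\tau\in\mathcal T$. Since $h$ is heavy,
\begin{align*}
\frac14\le\E_\mu\big[a^2\ind\{|a|>B\}\big]\le\sum_{\sigma=\pm1}\sum_{\tau\in\mathcal T}4\tau^2\mu(\sigma a>\tau).
\end{align*}
There are at most $2\log d$ terms, so $\mu(\sigma a>\tau)\ge\beta_\tau$ for some pair $(\tau,\sigma)$.

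Shift $g$ by $v=\sigma(\theta_\tau/\tau)\sqrt d\,\widetilde w$. For $i\in S_V$, the variable $\ip{g}{u_i}$ is then normal with mean $\sigma a(i)\theta_\tau/\tau$ and variance one. Each point with $\sigma a>\tau$ is moved with probability at least $1/2$, so $p\ge\beta_\tau/2$. Each point of $W_1=\{i\in S:h(x_i)\ne\sigma\}$ is moved with probability at most
\begin{align*}
e^{-\theta_\tau^2/2}=\beta_\tau e^{-5kB}/(8k).
\end{align*}
Lemma~\ref{lem:select}, with $\xi_1=e^{-5kB}/(4k)$, gives \eqref{eq:peel} at cost at most $d\theta_\tau^2/\tau^2+2\log(4/\beta_\tau)$. Finally, $2\log(4/\beta_\tau)\le\theta_\tau^2$ and $\tau^2\le d$.
\end{proof}

\subsection{Cutting a light halfspace}

Put $L=2\log(8kB)$ and $\rho=16L/T$.

\begin{lemma}\label{lem:cut}
If $h$ is light, there are a sign $\sigma$ and a function $\varphi:S\to[0,2^T]$ with the following properties, where $G(s)=\log\E_\mu\varphi^s$.
\begin{enumerate}
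\item[(i)] $\varphi(i)\le1$ whenever $h(x_i)\ne\sigma$, and $G(s)\ge2sL$ for all $s\ge1$.
\item[(ii)] Let $r\in[k]$ and $m\le k$. Let $W_1,\ldots,W_m\subseteq S$ and $\xi_1,\ldots,\xi_m>0$ satisfy $\E_\mu[\varphi^{s_r}\ind_{W_t}]\le\xi_te^{G(s_r)}$. The event that the set $R$ retained by $\cut(r)$ satisfies
\begin{align*}
|R|\ge2^{-s_rT-2}|S|\qquad\text{and}\qquad|R\cap W_t|\le4k\xi_t|R|\quad\text{for all }t\in[m]
\end{align*}
has cost at most $256s_rL^2d/T+2s_rT+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\sigma$ with $\E_\mu[a^2\ind\{0<\sigma a\le B\}]\ge1/8$. Margins below $1/4$ contribute at most $1/16$, so
\begin{align}\label{eq:side}
\E_\mu\big[a^2\ind\{1/4\le\sigma a\le B\}\big]\ge1/16.
\end{align}
Set $\varphi=(2\Phi(\rho\sigma a))^T$ on $S_V$ and $\varphi=0$ elsewhere. Clearly $\varphi\le2^T$, and $\varphi\le1$ where $h\ne\sigma$.

The function $\log(2\Phi(z))$ is increasing and concave, vanishes at $0$, and exceeds $1/2$ at $1$. It is therefore at least $\min(z,1)/2$ for $z\ge0$. At a point with $z=\sigma a\in[1/4,B]$, we obtain
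\begin{align*}
\log\varphi\ge\min(8Lz,\,T/2)\ge2L+\log(16z^2).
\end{align*}
For the first term of the minimum, we used $8Lz-2L=2L(4z-1)\ge2\log(4z)$. For the second, we used that $T/2\ge B/(4N)\ge2L+\log(16B^2)$ when $B$ is large. With \eqref{eq:side}, this gives $\E_\mu\varphi\ge e^{2L}$. Jensen's inequality completes the proof of (i).

For (ii), shift each of the $s_rT$ Gaussian vectors by $\rho\sigma\sqrt d\,\widetilde w$. The combined shift has squared norm $s_rT\rho^2d=256s_rL^2d/T$. Under this shift, point $i$ is retained with probability $2^{-s_rT}\varphi(i)^{s_r}$. Thus $p=2^{-s_rT}e^{G(s_r)}\ge2^{-s_rT}$, and Lemma~\ref{lem:select} applies with the given $\xi_t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:region}}\label{app:region}

We describe a \emph{plan} that knows $h_1,\ldots,h_k$. After each normalization, the plan prescribes an instruction and an event for its Gaussian vectors. A run of Algorithm~\ref{alg:region} \emph{complies} if all normalizations of nonempty sets succeed, all instructions are the prescribed ones, and all prescribed events occur. We show that every complying run returns a suitable region, and then that compliance has cost at most $K$.

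\subsection{The plan}

The plan keeps a set of \emph{frozen} indices $j\in[k]$, each with a sign. It also keeps a \emph{stack}
\begin{align*}
(j_1,\sigma_1,\ell_1),\ \ldots,\ (j_m,\sigma_m,\ell_m)
\end{align*}
of distinct indices that are not frozen. Each entry has a sign $\sigma_t$, a \emph{level} $\ell_t>0$, and a \emph{rank}, which is its position $t$. The \emph{impurity} of the entry is the fraction of $i\in S$ with $h_{j_t}(x_i)\ne\sigma_t$. An index is \emph{free} if it is neither frozen nor on the stack. Initially all indices are free.

The plan works in \emph{rounds}, each of which starts with empty bins. If no index is free, it prescribes \halt{}. Otherwise it takes the smallest free index $j$. Let $S^0$ be the current set at the start of the round, and put $\alpha=(B\log d)^{-2}$. After each normalization in the round, the first applicable rule below is used.

\begin{enumerate}
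\item[(a)] \emph{The bins together hold at least $\alpha|S^0|$ points.} Prescribe $\keep(\sigma)$ for a largest bin $P_\sigma$. Freeze $j$ with sign $\sigma$, empty the stack, and end the round.

\item[(b)] \emph{The halfspace $h_j$ is heavy.} Prescribe the instruction and the event in Lemma~\ref{lem:peel}. The round continues.

\item[(c)] \emph{The halfspace $h_j$ is light.} Take $\sigma$, $\varphi$ and $G$ from Lemma~\ref{lem:cut}. Let $r$ be the smallest rank with $G(s_r)\ge4\ell_r$, or $r=m+1$ if there is none. Since $j$ is free, $r\le k$. Prescribe $\cut(r)$ and the event in Lemma~\ref{lem:damage} below. Delete all entries of rank at least $r$, append $(j,\sigma,G(s_r)/2)$, and end the round. We call this a \emph{cut of rank $r$}.
\end{enumerate}

Whenever (b) or (c) is used, $|S|\ge(1-\alpha)|S^0|\ge|S^0|/2$. By Lemma~\ref{lem:cut}, an entry of rank $t$ has level
\begin{align}\label{eq:levels}
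1\le s_tL\le\ell_t\le s_tT\le B.
\end{align}

\begin{lemma}\label{lem:damage}
In case (c), there is an event of cost at most $256s_rL^2d/T+2s_rT+2$ on which the following hold.
\begin{enumerate}
\item[(i)] The new set has at least $2^{-s_rT-3}|S^0|$ points.
\item[(ii)] The new entry, of level $\ell=G(s_r)/2$, has impurity at most $e^{-\ell}$.
\item[(iii)] Let $t<r$ and $z\le\ell_t$. If the entry of rank $t$ had impurity at most $e^{-z}$ at the start of the round, its new impurity is at most $\exp(-z+6\ell_t\Gamma^{t-r})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:cut}(ii) with $r$ sets. Part (i) then follows from $|S|\ge|S^0|/2$.

Let $W_r=\{i\in S:h_j(x_i)\ne\sigma\}$. Since $\varphi\le1$ on $W_r$, we can take $\xi_r=e^{-2\ell}$. As $\ell\ge L\ge\log(4k)$, we have $4k\xi_r\le e^{-\ell}$, which is (ii).

For $t<r$, let $W_t=\{i\in S:h_{j_t}(x_i)\ne\sigma_t\}$. It suffices to treat the largest $z$ allowed in (iii). Then $\mu(W_t)\le2e^{-z}$. Put $q=s_t/s_r=\Gamma^{r-t}$. By the choice of $r$, we have $G(qs_r)=G(s_t)<4\ell_t$. H\"older's inequality gives
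\begin{align*}
\E_\mu[\varphi^{s_r}\ind_{W_t}]\le e^{G(s_t)/q}\,(2e^{-z})^{1-1/q}\le2\exp(-z+5\ell_t/q)=:\xi_t.
\end{align*}
This value of $\xi_t$ is admissible because $G(s_r)\ge0$. By \eqref{eq:levels}, $\log(8k)\le L\le\ell_t/s_t\le\ell_t/q$. Hence $4k\xi_t\le\exp(-z+6\ell_t/q)$.
\end{proof}

\subsection{Counting the steps}

An \emph{epoch} is a sequence of rounds that starts with an empty stack and lasts until the next use of rule (a), or until the plan stops. Each use of (a) freezes a new index, so at most $k$ epochs contain a round.

\begin{lemma}\label{lem:count}
In a complying run, each epoch contains at most $M^r$ cuts of rank $r$. While a given entry of rank $t$ remains on the stack, there are at most $M^{r-t}$ cuts of rank $r>t$.
\end{lemma}

\begin{proof}
Regard the start of an epoch as the creation of an entry of rank $0$ that lasts for the whole epoch. When an entry of rank $t\ge0$ is created, it is last on the stack, and while it remains every cut has rank greater than $t$. The first cut of rank $t+1$ in this period creates an entry of rank $t+1$. Each later one replaces that entry by one of at least twice the level. By \eqref{eq:levels}, there are at most $\log_2B+1\le M$ such cuts. Every cut of rank greater than $t+1$ in the period occurs while one of these entries of rank $t+1$ is on the stack. The claim follows by induction on $r-t$.
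\end{proof}

Summing $s_r$ over all the cuts of a complying run, we obtain
\begin{align}\label{eq:strength}
\sum_{\text{cuts}}s_r\le k\sum_{r=1}^kM^r\Gamma^{k-r}\le k\Gamma^k\sum_{r\ge1}13^{-r}=\frac N{12}\,.
\end{align}
In particular, there are at most $k+N/12\le N$ rounds.

Next, let $\tau_1,\ldots,\tau_b$ be the scales of the peeling steps in one round. By \eqref{eq:peel}, step $l$ moves at least $\beta_{\tau_l}|S^0|/16$ points. The first $b-1$ steps together move fewer than $\alpha|S^0|$ points, since otherwise rule (a) would have applied. Therefore
\begin{align}\label{eq:peelsum}
\sum_{l<b}\tau_l^{-2}\le512\,\alpha\log d.
\end{align}
As $\tau_l^2\le d$, it follows that $b\le1+512\,\alpha d\log d\le d-1$. Each round thus has at most $d$ instructions, and a complying run reaches \halt{} within the $Nd+1$ iterations allowed.

\subsection{Size and purity of the output}

Let $R$ be the output of a complying run. A round ending with (a) retains at least an $\alpha/2$ fraction of the points, and there are at most $k$ such rounds. By \eqref{eq:range}, $\log(2/\alpha)\le3B$. For the other rounds we use Lemma~\ref{lem:damage}(i), \eqref{eq:strength} and $NT\le B$. This gives
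\begin{align*}
\frac{|R|}{|U|}\ge(\alpha/2)^k\,2^{-B/12-3N}\ge e^{-3kB-B}\ge\gamma.
\end{align*}

When the plan stops, every index is frozen or on the stack. Suppose that $j$ was frozen with sign $\sigma$. By \eqref{eq:peel}, the bin kept at that time had at most $e^{-5kB}|U|$ points with $h_j\ne\sigma$. The output is a subset of this bin, so these points form at most an $e^{-kB}\le1/(8kB)$ fraction of $R$.

Now consider an entry of rank $t$ and level $\ell$ on the final stack. It was created with impurity at most $e^{-\ell}$. By Lemmas~\ref{lem:damage}(iii) and~\ref{lem:count}, the later cuts increase the exponent in this bound by at most
\begin{align*}
\sum_{r>t}M^{r-t}\cdot6\ell\,\Gamma^{t-r}\le6\ell\sum_{l\ge1}13^{-l}=\frac\ell2\,.
\end{align*}
Its final impurity is therefore at most $e^{-\ell/2}\le e^{-L/2}=1/(8kB)$. A union bound over the $k$ halfspaces shows that they all take their assigned signs outside at most $|R|/B$ points of $R$.

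\subsection{The cost of compliance}

There are at most $2\log d+k+3$ instructions. So in each iteration, a successful normalization followed by the prescribed instruction has conditional cost $O(\log\log d)=O(B)$. We call this the overhead.

By Lemma~\ref{lem:peel}, a peeling step at scale $\tau$ costs $O(d(B+\log\tau)/\tau^2)$. This bound includes the overhead, because $\tau^2\le d$. Since $\tau\ge B$, the last peeling step of a round costs $O(d/B)$. By \eqref{eq:peelsum}, the earlier ones together cost
\begin{align*}
O\big(d\,(B+\log d)\,\alpha\log d\big)=O(d/B).
\end{align*}
Hence all peeling steps of the run cost $O(Nd/B)$.

There are at most $N+1$ other iterations, with total overhead $O(NB)$. By Lemma~\ref{lem:damage} and \eqref{eq:strength}, the events prescribed for the cuts cost
\begin{align*}
O\big(NL^2d/T+NT\big)=O\big(N^2L^2d/B+B\big).
\end{align*}
Recall that $B\le d/B$, $N=O((\log B)^k)$ and $L=O(\log B)$. So along every complying run these costs sum to at most $K=C_kd(\log B)^{2k+2}/B$, for a suitable $C_k$.

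It remains to combine costs that depend on the history. Split each iteration into three stages: the normalization, the choice of instruction, and the Gaussian draw. Given a history that has complied so far, stage $t$ complies with probability at least $e^{-c_t}$, where $c_t$ is the bound used above and is determined by that history. After \halt{}, add trivial stages with $c_t=0$. Define
\begin{align*}
Z_t=\ind\{\text{stages }1,\ldots,t\text{ comply}\}\,e^{c_1+\cdots+c_t},\qquad Z_0=1.
\end{align*}
Then $\E Z_t\ge\E Z_{t-1}$. At $t=3(Nd+1)$ we get $1\le\E Z_t\le e^K\,\prob(\text{the run complies})$, which proves the theorem. \qed

\section{Proofs of the learning guarantees}\label{app:learn}

\subsection{Errors on the sample}

Both theorems rest on the following lemma.

\begin{lemma}\label{lem:cover}
Let $n\ge d\,e^{9kB}$, let the examples be independent and satisfy \eqref{eq:massart}, and let $I$ be an independent uniform subset of $[n]$. The predictions of \cover{} satisfy
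\begin{align*}
\E\,|\{i\notin I:\widehat y_i\ne y_i\}|\le\Big(\frac\eta2+\frac7B\Big)n
\qquad\text{and}\qquad
\E\,|\{i\in[n]:\widehat y_i\ne y_i\}|\le\Big(\eta+\frac9B\Big)n.
\end{align*}
\end{lemma}

\begin{proof}
Condition on $x_1,\ldots,x_n$. Draw in advance an independent seed for each of the $H$ runs in each of the $D$ iterations. Given the seeds, the proposals in an iteration are determined by which runs were accepted earlier. Let $\mathcal R$ consist of all sets of size at least $\gamma n/B$ that are proposed under some sequence of such choices. Then $|\mathcal R|\le H+\cdots+H^D\le2H^D$. The family $\mathcal R$ does not depend on the labels or on $I$.

Write $W(R,b)=\{i\in R:y_i\ne b\}$. Let $\mathcal E_1$ be the event that, for all $R\in\mathcal R$ and $b\in\{\pm1\}$,
\begin{align}
|\{i\in R:y_i\ne f(x_i)\}|&\le(\eta+1/B)|R|,\label{eq:flips}\\
\big|\,|W(R,b)\cap I|-|W(R,b)|/2\,\big|&\le|R|/B.\label{eq:split}
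\end{align}
Apply Hoeffding's inequality to the label noise for \eqref{eq:flips}, and to $I$ given the labels for \eqref{eq:split}. This gives
\begin{align*}
\prob(\mathcal E_1^c)\le10H^D\exp(-2\gamma n/B^3)\le1/B,
\end{align*}
because $D\log H=O(d\,e^{4kB}\log B)$ while $\gamma n\ge d\,e^{5kB}$.

Let $\mathcal E_2$ be the event that, in every executed iteration, some run satisfies the conclusion of Theorem~\ref{thm:region}. The seeds of an iteration are independent of the set $U$ at its start. Hence $\prob(\mathcal E_2^c)\le D\exp(-He^{-K})\le1/B$.

Assume $\mathcal E_1\cap\mathcal E_2$. A region $R$ as in Theorem~\ref{thm:region} belongs to $\mathcal R$, and $f$ equals some sign $b$ on all but at most $|R|/B$ of its points. By \eqref{eq:flips}, $|W(R,b)|\le(\eta+2/B)|R|$. By \eqref{eq:split}, the pair $(R,b)$ then passes the test in step 2(b). So the loop ends only when $|U|\le n/B$.

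Conversely, any accepted pair has $R\in\mathcal R$, and the test together with \eqref{eq:split} gives
\begin{align*}
|W(R,b)\setminus I|\le(\eta/2+4/B)|R|,\qquad|W(R,b)|\le(\eta+6/B)|R|.
\end{align*}
The accepted sets are disjoint. We sum over them, add $n/B$ for the points left in $U$, and add $2n/B$ for the failure of $\mathcal E_1\cap\mathcal E_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:learn}}\label{app:learn:main}

Let $(X,Y)$ be a fresh example. Replacing $(x_J,y_J)$ by $(X,Y)$ gives another sample of $n$ independent examples, independent of $(I,J)$. The pair $(I\setminus\{J\},J)$ has the law of $(I,J)$ conditioned on $J\notin I$, an event of probability $1/2$. So, in the experiment of Lemma~\ref{lem:cover},
\begin{align*}
\E\operatorname{err}(\widehat f)=\prob(\widehat y_J\ne y_J\mid J\notin I)=\frac2n\,\E\,|\{i\notin I:\widehat y_i\ne y_i\}|\le\eta+\frac{14}B\,.
\end{align*}
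The running time is $DH\poly(n,d)$. This is $e^{O(K)}$, since both $B$ and $\log d$ are $O(K)$. \qed

\subsection{Proof of Theorem~\ref{thm:explicit}}\label{app:learn:explicit}

Replaying an instruction on a point $x$ uses at most $B+3$ tests of the forms
\begin{align*}
\|x-\Pi_Vx\|^2\le0,\qquad\ip{g}{A\Pi_Vx}\ge0,\qquad\ip{g}{A\Pi_Vx}^2\ge\theta_\tau^2\|A\Pi_Vx\|^2.
\end{align*}
Each is a polynomial inequality of degree at most two. The classifier contains at most $D(Nd+1)$ instructions, and hence $d\,e^{O(B)}$ tests. This proves the bounds on storage and evaluation time. The training time is again $DH\poly(n,d)=e^{O(K)}$.

Let $\mathcal H$ be the class of all decision lists of this form, with arbitrary quadratic inequalities as tests. One such inequality induces at most $(2n)^{O(d^2)}$ labellings of $2n$ points. The instructions and signs can be chosen in $\exp(d\,e^{O(B)})$ ways. The growth function $\Delta$ of $\mathcal H$ therefore satisfies
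\begin{align*}
\log\Delta(2n)\le d^3e^{O(B)}\log n,
\end{align*}
with a constant that does not depend on $C_k'$. By the inequality of \citet{vapnik1971}, the probability that the true and empirical errors of some member of $\mathcal H$ differ by more than $1/B$ is at most $4\Delta(2n)\exp(-n/(8B^2))$. Since $\log d\le e^B$, this is at most $1/B$ when $n=\lceil d^3e^{C_k'B}\rceil$ and $C_k'\ge9k$ is large enough.

Finally, $\widetilde f(x_i)=\widehat y_i$ for every $i$, so by Lemma~\ref{lem:cover} the expected empirical error of $\widetilde f$ is at most $\eta+9/B$. Adding $1/B$ for the deviation and $1/B$ for its failure probability gives $\E\operatorname{err}(\widetilde f)\le\eta+11/B$. \qed

\end{document}
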